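\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cyl}{\mathcal A}
\newcommand{\chio}{\chi^{\circ}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}

\title{Cylindrical dimers and ordered height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $a_k$ be the total weight of the perfect matchings of height $k$ in a
bipartite graph on a cylinder. Pylyavskyy recently showed that all minors of
$(a_{j-i})$ are polynomials with nonnegative coefficients in the edge weights.
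We give a short, self-contained proof. It expresses each minor as a sum over
tuples of nonintersecting height functions, with explicit positive weights.
The argument takes place on the given graph and uses neither symmetric
functions nor representation theory.
\end{abstract}

\section{Introduction}

A perfect matching of a planar bipartite graph can be pictured as a surface,
the graph of an integer height function on the faces. On a cylinder, this
surface rises by a definite amount from one end to the other, and counting
matchings by their rise produces a polynomial. For domino tilings of annuli
its roots are real, by a theorem of Saldanha and Tomei \cite{ST}. In view of
\cite{ASW}, this says that the Toeplitz matrix of its coefficients has
nonnegative minors.

Pylyavskyy asked whether such minors are nonnegative monomial by monomial in
the edge weights; see \cite[Problem~32]{Lai}. Cheng, Peng, and Srinivasan
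\cite{CPS} treated some small minors, and Pylyavskyy answered the question in
general \cite{Pcyl}. His proof completes the graph to a grid, contracts the
grid to a directed network, and cuts the network open. Symmetric function
identities then turn the minors into sums of immanants of path matrices. The
positivity comes from Wolfgang's theorem \cite{Wolfgang}, which rests on work
of Goulden--Jackson and Greene on characters of symmetric groups
\cite{GJ,Greene}. As noted in \cite{Pcyl}, it can also be drawn from the work
of Gorsky and Wedrich on annular link homology \cite{GW}. A later extension to
the torus \cite{Ptor} again starts with grid completion, and then uses affine
Kazhdan--Lusztig theory.

In this paper we expand the minor directly, treating surfaces the way
Lindstr\"om and Gessel--Viennot treat paths \cite{Lindstrom,GV}. The
nonintersecting tuples of surfaces account for the whole minor, provided they
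are counted with suitable positive weights. Besides Euler's formula, the proof
needs only the fact that a rational function with no poles, finite or
infinite, is constant.

Several of the ingredients are borrowed. Exchanging two height functions on a
region where they differ is a standard device; compare Sheffield's cluster
swapping \cite{Sheffield}. Our weight for a pair of surfaces is the one
relating Pasquier's height models to loop models \cite{Pasquier}; see
\cite[Section~2]{Cardy}. The form of the answer for more surfaces was suggested
by shadow state sums, in which faces carry dominant weights \cite{KR,Turaev},
by the powers of Weyl denominators in \cite{BT}, and by the ratios in Young's
seminormal form, which also underlie Greene's proof. The closest precedent for
our cancellation of poles is Robert and Wagner's use of Kempe moves to show
that their foam evaluation is a polynomial \cite{RW}. No result from these
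works is needed below.

\subsection{The positive formula}

We regard the cylinder as $\cyl=S^2\setminus\{p,q\}$ and identify
$H_1(\cyl;\ZZ)$ with $\ZZ$. Let $G$ be a finite bipartite graph embedded in
$\cyl$, with at least one perfect matching. It may be disconnected and may have
parallel edges. Direct every edge from black to white, so that the difference
of two perfect matchings is a $1$-cycle. Choose a perfect matching $M_0$ such
that the homology class $h(M)$ of $M-M_0$ is nonnegative for every perfect
matching $M$. With one variable $y_e$ for each edge, set
\[
 \wt(M)=\prod_{e\in M}y_e,\qquad
 a_k=\sum_{h(M)=k}\wt(M)\quad(k\in\ZZ).
\]

\begin{theorem}[{Pylyavskyy \cite[Theorem~1.1]{Pcyl}}]\label{thm:dimer}
Every finite minor of $(a_{j-i})_{i,j\ge0}$ has nonnegative coefficients as a
polynomial in the variables $y_e$.
\end{theorem}

We will deduce this from an identity. The \emph{faces} of $G$ are the
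components of $S^2\setminus G$. A \emph{height function} for $M$ is an integer
function $f$ on the faces such that
\begin{equation}\label{eq:height}
 f(\text{left of }e)-f(\text{right of }e)
 =\mathbf 1_{e\in M}-\mathbf 1_{e\in M_0}
 \qquad\text{for every edge }e.
\end{equation}
One exists: $M-M_0$ is a sum of disjoint oriented simple closed curves, and we
may add up the indicator functions of the disks to their left. It is unique up
to an additive constant. Name the ends $p,q$ so that $f(q)-f(p)=h(M)$. Since
$f$ determines $M$, we can write $\wt(f)=\wt(M)$, and then
\begin{equation}\label{eq:entry}
 a_{n-m}=\sum_{f(p)=m,\ f(q)=n}\wt(f).
\end{equation}

Let $f,g$ be height functions for $M,N$. The symmetric difference of $M$ and
$N$ consists of disjoint simple closed curves, the \emph{loops} of $(f,g)$. The
function $g-f$ changes by $\pm1$ across a loop and does not change across any
other edge. A loop is \emph{essential} if it separates $p$ from $q$. Otherwise
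it is \emph{contractible}, and its inside is the side away from $p$ and $q$.
For a contractible loop $C$, let $\din(C)$ and $\dout(C)$ be the values of
$g-f$ just inside and just outside $C$.

Write $f<g$ if this inequality holds on every face. In that case
\[
 W(f,g)=\prod_{C\text{ contractible}}\frac{\din(C)}{\dout(C)}
\]
is a positive rational number.

\begin{theorem}\label{thm:formula}
For all integers $m_1<\cdots<m_r$ and $n_1<\cdots<n_r$,
\begin{equation}\label{eq:formula}
 \det(a_{n_j-m_i})_{i,j=1}^r
 =\sum_{f_1<\cdots<f_r}\ \prod_{i=1}^r\wt(f_i)\prod_{i<j}W(f_i,f_j),
\end{equation}
where the $f_i$ are height functions with $f_i(p)=m_i$ and $f_i(q)=n_i$.
\end{theorem}

Each term on the right is a positive multiple of a monomial, so
Theorem~\ref{thm:dimer} is an immediate consequence.

\begin{example}\label{ex:ladder}
Take the ladder $C_4\times P_2$ of \cite[Example~1.3]{Pcyl}, for which
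$(a_0,a_1,a_2)=(1,7,1)$ at unit weights. The matchings of height $1$ are the
matching by the four rungs and the six obtained from it by flipping one side
face or two opposite side faces. A flip raises the height function on one pair
of opposite faces and lowers it on the other pair. For $(m_1,m_2)=(0,1)$ and
$(n_1,n_2)=(1,2)$ there are $26$ pairs $f_1<f_2$. Of these, $8$ have no
contractible loop, $16$ have one, and $2$ have two. Every such loop contributes
$2/1$, and indeed
\[
 a_1^2-a_0a_2=48=8+16\cdot2+2\cdot4.
\]
\end{example}

\subsection{Guide to the proof}

We expand the determinant along its last row, and raise the last surface by a
variable amount $t$. This gives a rational function of $t$ whose value at
infinity is the minor. We show that it has no poles and that its value at $0$
is the right side of \eqref{eq:formula}. Section~\ref{sec:weights} writes the
weights in local form, Section~\ref{sec:islands} describes the one move used in
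both cancellations, and Section~\ref{sec:proof} completes the proof.
Section~\ref{sec:networks} recovers the network theorem of \cite{Pcyl} as a
corollary. The separate results of that paper on monomial immanants are not
treated here.

\section{Loops and Euler characteristics}\label{sec:weights}

For any two height functions $f,g$, define the rational function
\[
 W_t(f,g)=\prod_{C\text{ contractible}}\frac{t+\din(C)}{t+\dout(C)}.
\]
Clearly
\begin{equation}\label{eq:shift}
 \lim_{t\to\infty}W_t(f,g)=1,\qquad
 W_{t+c}(f,g)=W_t(f,g+c)\quad(c\in\ZZ),
\end{equation}
and $W_0(f,g)=W_0(g,f)=W(f,g)$ whenever $f<g$.

To see how this weight responds to a local change, we distribute it over the
sphere. Fix a triangulation of $S^2$ with $G$ in its $1$-skeleton and with
$p,q$ among its vertices. For a union $X$ of open cells, put
\[
 \chi(X)=\sum_{\text{cells }\sigma\subseteq X}(-1)^{\dim\sigma},\qquad
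 \chio(X)=\chi(X\setminus\{p,q\}).
\]
Both are additive over disjoint unions. A loop or an open annulus has $\chi=0$,
an open or closed disk has $\chi=1$, and $\chio(S^2)=0$.

Let $\{g-f=k\}$ denote the set of points of $S^2$ near which $g-f$ takes only
the value $k$. The loops of $(f,g)$ cut the sphere into open \emph{regions},
and $\{g-f=k\}$ is the union of those regions on which the difference is $k$.

\begin{lemma}[Local form of the weight]\label{lem:local}
We have $\displaystyle W_t(f,g)=\prod_{k\in\ZZ}(t+k)^{\chio\{g-f=k\}}$.
\end{lemma}

\begin{proof}
Draw the essential loops first. They cut $\cyl$ into open annuli, so at this
stage every region has $\chio=0$. Now add the contractible loops, from the
outermost ones inward. Each loop $C$ creates a new region with $\chio=1$ on its
inside, and removes a closed disk from the region on its outside. It therefore
contributes $+1$ to the exponent of $t+\din(C)$ and $-1$ to that of
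$t+\dout(C)$.
\end{proof}

\section{Switching on islands}\label{sec:islands}

Fix $r\ge2$. A \emph{configuration} is a tuple
$\omega=(f_1,\ldots,f_{r-1};g)$ of height functions with $f_1<\cdots<f_{r-1}$
and no condition on $g$. Its weight is
\begin{equation}\label{eq:weight}
 w_t(\omega)=\wt(g)\prod_{i<r}\wt(f_i)
 \prod_{i<j<r}W_0(f_i,f_j)\prod_{i<r}W_t(f_i,g).
\end{equation}

\subsection{The contact set}

The behavior of $w_t(\omega)$ at $t=0$ is governed by the places where $g$
meets the other surfaces. Put
\[
 Z_i=\{g-f_i=0\},\qquad Z=Z_1\cup\cdots\cup Z_{r-1},\qquad K=S^2\setminus Z.
\]
The sets $Z_i$ are open, and they are pairwise disjoint because no two of the
$f_i$ agree on a face. The set $K$ is a subcomplex of the triangulation. By
Lemma~\ref{lem:local}, the order of the pole of $w_t(\omega)$ at $t=0$ is
\begin{equation}\label{eq:order}
 -\chio(Z)=\chio(K)=\sum_{D}\chio(D),
\end{equation}
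where $D$ runs over the components of $K$. A negative order means a zero.

Call $\omega$ \emph{touching} if $Z\ne\varnothing$. An \emph{island} of type
$i$ is a component of $K$ which is a closed disk, bounded by a loop of
$(f_i,g)$ with $Z_i$ along its other side. An island may contain $p$ or $q$;
see Figure~\ref{fig:islands}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.85]
\filldraw[fill=black!13] (0,0) ellipse (4 and 1.6);
\filldraw[fill=white] (-2.6,0) circle (.6);
\filldraw[fill=white] (-.8,0) circle (.6);
\filldraw[fill=white] (1.8,0) circle (1.05);
\filldraw[fill=black!28] (1.8,0) circle (.5);
\fill (-2.7,0) circle (1.5pt) node[right] {$p$};
\fill (4.6,0) circle (1.5pt) node[right] {$q$};
\node at (-.8,0) {$D$};
\node at (0,1.1) {$Z_1$};
\node at (1.8,0) {$Z_2$};
\end{tikzpicture}
\caption{A contact set on the sphere, shaded. Its complement consists of an
annulus and three islands, one of which is the exterior. Only $D$ contributes
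to \eqref{eq:order}.}
\label{fig:islands}
\end{figure}

\begin{lemma}\label{lem:islands}
In a touching configuration, every component $D$ of $K$ either is an island or
has $\chi(D)\le0$. In particular, the islands are the components with $\chi=1$,
and depend only on $Z$.
\end{lemma}

\begin{proof}
Since $D\ne S^2$, some point of $D$ lies on the boundary of some $Z_i$. It lies
on a loop $C$ of $(f_i,g)$ that has $Z_i$ along one side. The boundary of $Z_i$
misses every $Z_j$, as these sets are open and disjoint. Hence $C\subseteq D$.
Being connected and disjoint from $Z_i$, the set $D$ is contained in the closed
disk $B$ on the other side of $C$.

If $D=B$, then $D$ is an island. If not, $S^2\setminus D$ has points on both
sides of $C$, so it has $c\ge2$ components. Euler's formula then gives
$\chi(D)=2-c\le0$.
\end{proof}

\subsection{The switch}

Only islands can produce a pole. The next lemma attaches to each of them a move
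that will remove it. If $D$ is an island of type $i$, \emph{switching} on $D$
means exchanging the values of $f_i$ and $g$ on all faces in $D$.

\begin{lemma}[The switching rule]\label{lem:switch}
Switching on an island $D$ gives a configuration with the same sets
$Z_1,\ldots,Z_{r-1}$. It multiplies $w_t$ by a rational function $\rho_D(t)$
that depends only on the configuration in an arbitrarily small neighborhood of
$D$. This function is regular at $0$, and
\[
 \rho_D(0)=(-1)^{\chio(D)}.
\]
\end{lemma}

\begin{proof}
Let $D$ have type $i$. Since $f_i=g$ just outside $D$, the switch exchanges
$f_i$ and $g$ throughout a neighborhood of $D$, while changing nothing on
$S^2\setminus D$.

Each loop of $(f_i,g)$ is contained in $D$ or disjoint from it. Exchanging the
two matchings along the loops in $D$ gives two perfect matchings with the same
product of weights. By \eqref{eq:height}, the switched functions are height
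functions for them.

For $j\ne i$, the difference $g-f_j$ equals $f_i-f_j$ just outside $D$, is
nonzero on the faces in $D$, and changes by at most $1$ across an edge. It
therefore has the sign of $f_i-f_j$ on all faces in $D$, and the switch
preserves the inequalities $f_1<\cdots<f_{r-1}$. Moreover, the $r$ functions
take distinct values on each face in $D$, both before and after the switch. So
the sets $Z_j$ still avoid $D$, and hence are unchanged.

It remains to compare the factors $W$ in \eqref{eq:weight}. By
Lemma~\ref{lem:local}, we need only consider their parts coming from $D$,
\[
 W^D_t(u,v)=\prod_{k}(t+k)^{\chio(D\cap\{v-u=k\})}.
\]
For any two $u,v$ of our $r$ functions, the exponent for $k=0$ vanishes, so
$W_t^D(u,v)$ is regular and nonzero at $t=0$. Using the symmetry of $W_0$,
write the factor for the pair $f_i,f_j$ as $W_0(f_j,f_i)$. Then the switch
multiplies $w_t$ by
\[
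 \rho_D(t)=\frac{W^D_t(g,f_i)}{W^D_t(f_i,g)}\,
 \prod_{j\ne i}
 \frac{W^D_0(f_j,g)\,W^D_t(f_j,f_i)}{W^D_0(f_j,f_i)\,W^D_t(f_j,g)}.
\]
At $t=0$ the product over $j$ is $1$. The numerator of the first fraction is
obtained from its denominator by replacing each base $k$ with $-k$. The
exponents add up to $\chio(D)$, because the sets $\{g-f_i=k\}$ cover all of $D$
except for some disjoint loops. Thus $\rho_D(0)=(-1)^{\chio(D)}$.
\end{proof}

Distinct islands are disjoint closed sets. Their switches are therefore
commuting involutions, and no switch affects the factor $\rho_D$ of another
island. Given a set $\mathcal D$ of islands of $\omega$, switching on all
subsets of $\mathcal D$ produces $2^{|\mathcal D|}$ distinct configurations, of
total weight
\begin{equation}\label{eq:class}
 w_t(\omega)\prod_{D\in\mathcal D}\bigl(1+\rho_D(t)\bigr).
\end{equation}

\section{From switches to minors}\label{sec:proof}

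\subsection{Cancellation of poles}

We first switch on the islands that avoid both ends of the cylinder.

\begin{proposition}\label{prop:constant}
Prescribe the values of $f_1,\ldots,f_{r-1},g$ at $p$ and at $q$. The sum of
$w_t(\omega)$ over all configurations with these values is independent of $t$.
\end{proposition}

\begin{proof}
The sum is finite. The coefficient of each edge monomial is a rational function
of $t$, with a finite limit at infinity and with poles only at integers. We
must show that it has no poles at all. By \eqref{eq:shift}, an integer shift of
$t$ amounts to a change in the prescribed values of $g$. So it is enough to
consider $t=0$.

Configurations that are not touching have no pole there. Divide the touching
ones into classes by switching on the islands that contain neither $p$ nor $q$.
This respects the prescribed values. Consider a class with $\ell$ such islands.
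Each of them has $\chio=1$, and all other components of $K$ have $\chio\le0$ by
Lemma~\ref{lem:islands}. By \eqref{eq:order}, the pole of $w_t(\omega)$ has
order at most $\ell$. By Lemma~\ref{lem:switch}, each of the $\ell$ factors
$1+\rho_D(t)$ in \eqref{eq:class} vanishes at $0$. Hence the total weight of
the class is regular at $0$.
\end{proof}

\subsection{Cancellation of touching configurations}

In a determinant, we may switch on an island containing $q$ as well.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We induct on $r$, the case $r=1$ being \eqref{eq:entry}. Let $\Omega$ be the set
of configurations whose values at $p$ are $(m_1,\ldots,m_r)$ and whose values
at $q$ are a permutation of $(n_1,\ldots,n_r)$. Let $\sgn(\omega)$ be the sign
of this permutation. As the $f_i$ are ordered, the permutation is determined by
the index $j$ with $g(q)=n_j$, and its sign is $(-1)^{r-j}$.

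Fix $j$. By Proposition~\ref{prop:constant}, the total weight of the
corresponding configurations can be computed at $t=\infty$, where all factors
$W_t(f_i,g)$ become $1$. The sum over $g$ then gives $a_{n_j-m_r}$. By
induction, the sum over $f_1,\ldots,f_{r-1}$ gives the minor with row $r$ and
column $j$ deleted. Expansion along the last row yields
\begin{equation}\label{eq:laplace}
 \det(a_{n_j-m_i})_{i,j=1}^r=\sum_{\omega\in\Omega}\sgn(\omega)\,w_t(\omega).
\end{equation}

Now let $t\to0$. If $\omega$ is not touching, then $g-f_{r-1}$ is positive at
$p$, never vanishes, and changes by at most $1$ across an edge. So $g>f_{r-1}$
and $\sgn(\omega)=1$. With $f_r=g$, these configurations contribute exactly the
right side of \eqref{eq:formula}.

Divide the touching configurations in $\Omega$ into classes by switching on the
islands that do not contain $p$. These switches preserve $\Omega$. Consider a
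class with $\ell$ such islands, and let $D$ be one of them.
\begin{itemize}
\item If $q\notin D$, the switch preserves $\sgn(\omega)$, and $\rho_D(0)=-1$.
\item If $q\in D$, the switch transposes two values at $q$, so it reverses
$\sgn(\omega)$. Here $\chio(D)=0$, and $\rho_D(0)=1$.
\end{itemize}
As in \eqref{eq:class}, the signed weight of the class is therefore
$\sgn(\omega)w_t(\omega)$ times $\ell$ factors $1\pm\rho_D(t)$, each vanishing
at $0$. On the other hand, $q\in K$, since the $n_j$ are distinct. By
\eqref{eq:order} and Lemma~\ref{lem:islands}, the pole of $w_t(\omega)$ has
order
\[
 \Bigl(\sum_D\chi(D\setminus\{p\})\Bigr)-1\le\ell-1,
\]
the sum being over all components of $K$. Thus the contribution of each class
to \eqref{eq:laplace} tends to $0$, also when $\ell=0$. This proves
\eqref{eq:formula}, and with it Theorem~\ref{thm:dimer}.
\end{proof}

\begin{example}
For the ladder of Example~\ref{ex:ladder}, rows $0,1,2$ and columns $1,2,3$
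give the minor $a_1^3-2a_0a_1a_2$. Just one triple $f_1<f_2<f_3$ uses every
edge once. Its middle matching consists of the rungs, and the other two come
from flipping the two pairs of opposite side faces. Each of $(f_1,f_2)$ and
$(f_2,f_3)$ has two contractible loops, while both loops of $(f_1,f_3)$ are
essential. The coefficient of $\prod_ey_e$ is thus $4\cdot4\cdot1=16$. In
\cite[Example~7.4]{Pcyl}, the same number appears as $18-2$.
\end{example}

\begin{example}
The numbers $W(f,g)$ need not be integers. Let $G$ consist of three parallel
edges inside a disk, so that $a_0=y_1+y_2+y_3$, and take rows and columns
$0,1,2$. The coefficient of $y_1y_2y_3$ in the minor $a_0^3$ comes from a
single triple, of weight $\frac21\cdot\frac21\cdot\frac32=6$.
\end{example}

\section{Directed cycles}\label{sec:networks}

In \cite{Pcyl}, the dimer theorem is derived from a statement about networks,
conjectured by Galashin and Pylyavskyy \cite{GP}. We can now go in the other
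direction, using the vertex splitting of \cite[Section~6]{Pcyl}. We include the
argument for completeness.

\begin{corollary}[{\cite[Theorem~1.2]{Pcyl}}]
Suppose that all directed cycles of a finite directed graph embedded in $\cyl$
wind positively. Let $H_k$ be the sum of $\prod_{e\in\mathcal C}y_e$ over all
sets $\mathcal C$ of $k$ vertex-disjoint simple directed cycles, with $H_k=0$
for $k<0$. Then every finite minor of $(H_{j-i})_{i,j\ge0}$ has nonnegative
coefficients.
\end{corollary}

\begin{proof}
We may assume that every edge lies on a directed cycle. Lift the graph to the
universal cover, a strip, and add a point at each end of the strip to obtain a
disk. The lifted graph has no directed cycles, and each of its edges lies on a
directed path from the left end to the right end.

Suppose four edges at a vertex $v$ were alternately incoming and outgoing.
Continue the two incoming edges backward along such paths until they meet,
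possibly at the left end. Continue the two outgoing edges forward in the same
way. We obtain two simple closed curves that cross at $v$. By acyclicity they
have no other common point, which is impossible in a disk.

So the incoming edges at each vertex are consecutive. We can therefore stretch
each vertex into an edge of weight $1$, with the incoming edges at its white
end and the outgoing edges at its black end. Let $M_0$ consist of the new
edges. Perfect matchings $M$ of the resulting graph correspond to sets of
vertex-disjoint simple directed cycles, formed by the edges of $M\setminus
M_0$. Each of these cycles winds once, so $a_k=H_k$, and
Theorem~\ref{thm:dimer} applies.
\end{proof}

\end{document}
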